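# A Lyapunov function proof of the Kramers' type law for self-stabilizing diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle that moves in a contracting force field, is attracted by its own law, and is perturbed by weak Brownian noise. Herrmann, Imkeller and Peithmann determined the exponential order of its exit time from a bounded domain, and the place of exit. We give a short proof of their theorem that uses no large deviations principle, no Markov property and no exit theorem for classical diffusions. The lower bound for the exit time and the exit location come from Itô's formula for a single Lyapunov function. The upper bound comes from a sequence of independent Brownian events. The force field need not be a gradient.

## 1. Introduction.

A self-stabilizing diffusion describes one member of a large population of particles that attract each other. In the limit of infinitely many particles, the population acts on the individual through the individual's own law $u_t^\varepsilon$, and the motion obeys the $d$-dimensional equation

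$$
dX_t^\varepsilon=V(X_t^\varepsilon)\,dt-\int_{\mathbb R^d}\Phi(X_t^\varepsilon-x)\,du_t^\varepsilon(x)\,dt+\sqrt\varepsilon\,dW_t,\qquad X_0^\varepsilon=x_0. \tag{1.1}
$$

Here $V$ is an exterior force, $\Phi$ is the force of attraction, and $W$ is a Brownian motion. For small $\varepsilon$ the particle follows the path

$$
\dot\psi_t=V(\psi_t),\qquad \psi_0=x_0, \tag{1.2}
$$

toward a stable point $x_{\rm stable}$. If a domain $D$ contains this path and its limit, only a rare fluctuation can push the particle out. The Kramers' type law of Herrmann, Imkeller and Peithmann ([7], Theorems 4.2 and 4.3) says that this takes a time of order $\exp(\overline Q/\varepsilon)$. The constant $\overline Q$ is the minimum over $\partial D$ of the quasi-potential of the field $V-\Phi(\cdot-x_{\rm stable})$, and the exit takes place near the minimizers. Our purpose is to derive this law directly from Itô's formula and the Cameron–Martin formula.

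The proof in [7] establishes uniform large deviations principles and exponential approximations, and then adapts the excursion argument of Freidlin and Wentzell [5, 6] to a time-dependent drift. Tugaut treated the gradient case through the particle system [10]. In [11], the simplest proof known to us, he couples $X^\varepsilon$ after a deterministic time with the diffusion whose drift is $V-\Phi(\cdot-x_{\rm stable})$, and applies the classical exit theorem to the latter. The large deviations estimates and the excursions are then contained in the theorem quoted. Aleksian and Villeneuve [2] extend the excursion argument to general diffusions with almost autonomous coefficients. For nonconvex landscapes, which we do not consider, see [1, 9].

Our lower bound builds on a device from the analytic theory of the autonomous exit problem. Ishii and Souganidis ([8], Sections 2 and 3) mix the quasi-potential with a strict subsolution of the Hamilton–Jacobi equation, mollify, and use the exponential of the result as a barrier. What we add is a time-dependent mixture, which starts as the squared distance to the moving point $\psi_t$ and is slowly deformed toward the quasi-potential. This one function accounts for the initial relaxation, for the dependence of the drift on the law, and for all unsuccessful attempts to leave. As a result we need no comparison diffusion, no auxiliary domains, and no decomposition of the path into excursions.

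Section 2 contains the only estimate we need on the law of $X^\varepsilon$. The exit law is stated and proved in Section 3. The last two sections are complements. Section 4 recovers the large deviations principle of [7]. Section 5 shows that three restrictions, which the proof in [7] uses but its statement leaves out, cannot be removed.

## 2. Small noise behavior of the drift.

We place $x_{\rm stable}$ at the origin. The following conditions are implied by Assumptions 2.1 and 3.7 of [7], with $\kappa=K_V$.

**Assumption 2.1.**

(i) $V$ is locally Lipschitz, $V(0)=0$, and for some $\kappa>0$

$$
\langle x-y,V(x)-V(y)\rangle\le-\kappa|x-y|^2,\qquad x,y\in\mathbb R^d. \tag{2.1}
$$

(ii) $\Phi(x)=\phi(|x|)\,x/|x|$, where $\phi$ is increasing and $\phi(0)=0$. For some $K>0$ and $r\in\mathbb N$,

$$
|\Phi(x)-\Phi(y)|\le|x-y|\,(K+|x|^r+|y|^r),\qquad x,y\in\mathbb R^d. \tag{2.2}
$$

Let $0<\varepsilon\le1$, and let $X=X^\varepsilon$ be any solution of (1.1). As in [7], where existence and uniqueness are shown, the notion of solution includes that $\mathbb E|X_t|^{r+1}$ is locally bounded in $t$. We write

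$$
B_t(x)=V(x)-\mathbb E\,\Phi(x-X_t),\qquad a_t(x)=V(x)-\Phi(x-\psi_t),\qquad b(x)=V(x)-\Phi(x)
$$

for the true drift and its two approximations. Since $\Phi$ is the gradient of the convex function $x\mapsto\int_0^{|x|}\phi(u)\,du$, it is monotone. Hence $B_t$, $a_t$ and $b$ all satisfy (2.1). Note also that $a_t(\psi_t)=\dot\psi_t$, $b(0)=0$ and $|\psi_t|\le e^{-\kappa t}|x_0|$.

The next lemma rests on a well-known symmetrization; compare [3], [11] and Lemma 3.9 of [7].

**Lemma 2.2.** *There is a constant $C$, independent of $\varepsilon$ and $x_0$, such that*

$$
|B_t(x)-a_t(x)|\le C\sqrt\varepsilon\,(1+|x-\psi_t|^r),\qquad t\ge0,\ x\in\mathbb R^d .
$$

*Proof.* We have $\langle x,B_t(x)\rangle\le|x||B_t(0)|$, and $B_t(0)$ is locally bounded in $t$. By Itô's formula, localization and Gronwall's lemma, all moments of $X_t$ are therefore locally bounded in $t$. This justifies the expectations below.

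Let $Z_t=X_t-\psi_t$, denote its law by $\nu_t$, and put $p=2r+2$. By (2.1), the drift of $|Z_t|^p$ is at most

$$
-p\kappa|Z_t|^p+\frac\varepsilon2\,p(p+d-2)|Z_t|^{p-2}-p\int\big\langle|Z_t|^{p-2}Z_t,\Phi(Z_t-y)\big\rangle\,\nu_t(dy).
$$

By Young's inequality, the first two terms add up to at most $-\kappa|Z_t|^p+C\varepsilon^{p/2}$. As $\Phi$ is odd, the integral has expectation

$$
\frac12\iint\big\langle|z|^{p-2}z-|y|^{p-2}y,\ \Phi(z-y)\big\rangle\,\nu_t(dy)\,\nu_t(dz).
$$

This is nonnegative, because $\Phi(z-y)$ is a nonnegative multiple of $z-y$ and $z\mapsto|z|^{p-2}z$ is monotone. Thus $e^{\kappa t}\mathbb E|Z_t|^p\le C\varepsilon^{p/2}\int_0^te^{\kappa s}ds$, so that $\mathbb E|Z_t|^p\le C\varepsilon^{p/2}$ for all $t$. Finally, (2.2) gives

$$
|B_t(x)-a_t(x)|\le C\,\mathbb E\big[|Z_t|\,(1+|x-\psi_t|^r+|Z_t|^r)\big],
$$

and Jensen's inequality completes the proof. $\square$

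## 3. The exit problem.

Let $D$ be a bounded open set containing $0$ and $x_0$, and let $\tau=\inf\{t>0:X_t\in\partial D\}$. From now on, $C$ denotes constants that may depend on $D$, but not on $\varepsilon$, on time, or on $x\in\overline D$. By Lemma 2.2,

$$
|B_t-a_t|\le C\sqrt\varepsilon,\qquad |B_t-b|\le C(\sqrt\varepsilon+e^{-\kappa t})\qquad\text{on }\overline D. \tag{3.1}
$$

The quasi-potential is

$$
Q(z)=\inf\Big\{\frac12\int_0^T|\dot f_t-b(f_t)|^2dt:\ T>0,\ f\in H^1([0,T];\mathbb R^d),\ f_0=0,\ f_T=z\Big\}.
$$

We set $Q(N)=\inf_NQ$ and $\overline Q=Q(\partial D)$. In the notation of [7], $Q=Q^\infty(x_{\rm stable},\cdot)$ and $\overline Q=\overline Q_\infty$.

We need two properties of $Q$. First, appending a straight segment to a path shows that

$$
Q(x+tv)\le Q(x)+\frac12\int_0^t|v-b(x+sv)|^2ds,\qquad x,v\in\mathbb R^d,\ t>0. \tag{3.2}
$$

Since $Q(0)=0$, the case $|v|=1$ shows that $Q$ is finite, and Lipschitz on bounded sets. Second, we have $|v-b(x)|^2\ge4\kappa\langle x,v-b(x)\rangle-4\kappa^2|x|^2\ge4\kappa\langle x,v\rangle$. Integration along a path yields

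$$
Q(z)\ge\kappa|z|^2. \tag{3.3}
$$

**Assumption 3.1.**

(i) The path $\psi$ stays in $D$. Since $\psi_t\to0$, this means that $\varrho:=\inf_{t\ge0}\operatorname{dist}(\psi_t,D^c)>0$.

(ii) $Q(\mathbb R^d\setminus\overline D)=\overline Q$.

By continuity of $Q$, (ii) holds whenever $\partial D=\partial\overline D$. Both conditions are used tacitly in [7]: (i) to bound the first term of (4.19) there, and (ii) in the proof of Lemma 4.5, where the exit costs of enlarged domains must converge to $\overline Q$. The exit law is false if either is dropped; see Section 5. The invariance of $D$ under the flow of $b$, which is assumed in [7], will not be needed.

**Theorem 3.2.** *Under Assumptions 2.1 and 3.1, for every $\eta>0$,*

$$
\limsup_{\varepsilon\to0}\varepsilon\log\Big\{1-\mathbb P\big(e^{(\overline Q-\eta)/\varepsilon}<\tau<e^{(\overline Q+\eta)/\varepsilon}\big)\Big\}\le-\min\Big(\eta,\frac{\kappa\varrho^2}2\Big). \tag{3.4}
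$$

*Moreover,*

$$
\lim_{\varepsilon\to0}\varepsilon\log\mathbb E\tau=\overline Q. \tag{3.5}
$$

**Theorem 3.3.** *Under the same assumptions, if $N\subset\partial D$ is closed and $Q(N)>\overline Q$, then $\mathbb P(X_\tau\in N)\to0$. More precisely,*

$$
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(X_\tau\in N)\le-\min\Big(Q(N)-\overline Q,\frac{\kappa\varrho^2}2\Big).
$$

For $\eta\le\eta_0:=\kappa\varrho^2$, (3.4) gives the bound $-\eta/2$ of [7], (4.6). That bound is printed for all $\eta>0$, but Proposition 4.9 of [7], on which it rests, requires $\eta$ to lie below an unspecified threshold. Such a threshold is unavoidable, as Section 5.1 shows. Larger values of $\eta$ are discussed in Remark 3.7.

### 3.1. *The upper bound.*

Since the drift is contracting, one and the same piece of Brownian path expels the particle from wherever it is in $D$. It suffices to wait until this piece occurs.

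**Proposition 3.4.** *We have $\limsup_{\varepsilon\to0}\varepsilon\log\mathbb E\tau\le\overline Q$.*

*Proof.* Let $\delta>0$. By Assumption 3.1(ii), there is a path $f$ on some interval $[0,T]$, leading from $0$ to a point $z\notin\overline D$, such that $g_t=f_t-\int_0^tb(f_s)\,ds$ satisfies

$$
I:=\frac12\int_0^T|\dot g_t|^2dt\le\overline Q+\delta .
$$

By letting $f$ rest at $0$ first, we can make $T$ as large as we wish without changing $z$ or $I$. The events

$$
A_k=\Big\{\sup_{t\le T}\big|\sqrt\varepsilon\,(W_{kT+t}-W_{kT})-g_t\big|\le\sqrt\varepsilon\Big\},\qquad k\ge1,
$$

are independent and equally likely. Let $A=\{\sup_{t\le T}|W_t|\le1\}$, an event of positive probability. As in Borell's inequality for shifted balls [4], the Cameron–Martin formula and the symmetry $W\mapsto-W$ give

$$
\mathbb P(A_k)=e^{-I/\varepsilon}\,\mathbb E\Big[\mathbf 1_A\cosh\Big(\varepsilon^{-1/2}\int_0^T\langle\dot g_t,dW_t\rangle\Big)\Big]\ge\mathbb P(A)\,e^{-I/\varepsilon}.
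$$

Suppose that $A_k$ occurs and that $\tau>(k+1)T$. For $t\le T$ put

$$
Y_t=X_{kT+t}-\sqrt\varepsilon\,(W_{kT+t}-W_{kT})+g_t .
$$

Then $|Y_t-X_{kT+t}|\le\sqrt\varepsilon$ and $\dot Y_t=B_{kT+t}(X_{kT+t})+\dot g_t$. By (3.1) and the local Lipschitz property of $b$,

$$
\dot Y_t-\dot f_t=b(Y_t)-b(f_t)+R_t,\qquad|R_t|\le C(\sqrt\varepsilon+e^{-\kappa T}).
$$

Hence $\frac d{dt}|Y_t-f_t|^2\le-\kappa|Y_t-f_t|^2+|R_t|^2/\kappa$. Since $Y_0\in D$ and $f_0=0$, we obtain

$$
|X_{(k+1)T}-z|^2\le C(e^{-\kappa T}+\varepsilon),
$$

with $C$ independent of $T$, $k$ and $\varepsilon$. Fix $T$ so large that the right side is less than $\operatorname{dist}(z,D)^2$ for all small $\varepsilon$. This contradicts $X_{(k+1)T}\in D$.

Thus $\tau\le(k+1)T$ on $A_k$. The first $k$ for which $A_k$ occurs is geometrically distributed, and so

$$
\mathbb E\tau\le T\big(1+\mathbb P(A)^{-1}e^{(\overline Q+\delta)/\varepsilon}\big)
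$$

for small $\varepsilon$. As $\delta$ was arbitrary, the claim follows. $\square$

### 3.2. *The lower bound.*

We first smooth the quasi-potential on the scale $\sqrt\varepsilon$. Fix a smooth probability density $\chi$ supported in the unit ball, and let

$$
S(x)=\int Q(x-\sqrt\varepsilon\,y)\,\chi(y)\,dy .
$$

**Lemma 3.5.** *On $\overline D$ we have $|S-Q|\le C\sqrt\varepsilon$, $|\nabla S|\le C$, $|\Delta S|\le C/\sqrt\varepsilon$, and*

$$
\langle b,\nabla S\rangle+\tfrac12|\nabla S|^2\le C\sqrt\varepsilon .
$$

*Proof.* The first three bounds hold because $Q$ is Lipschitz on bounded sets. For the last one, write (3.2) at the point $x-\sqrt\varepsilon y$, integrate against $\chi$, subtract $S(x)$, divide by $t$ and let $t\to0$. For every $v\in\mathbb R^d$ this gives

$$
\langle\nabla S(x),v\rangle\le\frac12\int|v-b(x-\sqrt\varepsilon y)|^2\chi(y)\,dy\le\frac12\big(|v-b(x)|+C\sqrt\varepsilon\big)^2 .
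$$

Now choose $v=b(x)+\nabla S(x)$. $\square$

The following proposition is the main step. We take $\varepsilon$ so small that $\mathbb E\tau<\infty$.

**Proposition 3.6.** *For each $\theta\in(0,1)$ there is a constant $C$ such that*

$$
\mathbb P(\tau<\varepsilon^{-1/2})\le\exp\Big\{-\frac{\kappa\varrho^2/2-C\varepsilon^{1/4}}\varepsilon\Big\} \tag{3.6}
$$

*and, for all closed $N\subset\partial D$ and all $t\in[0,\infty]$,*

$$
\mathbb P(\varepsilon^{-1/2}\le\tau\le t,\ X_\tau\in N)\le\big(1+\mathbb E[\tau\wedge t]\big)\exp\Big\{-\frac{\theta Q(N)-C\varepsilon^{1/4}}\varepsilon\Big\}. \tag{3.7}
$$

*Proof.* For $s\ge0$ and $x\in\overline D$ define

$$
G(s,x)=\frac\kappa2|x-\psi_s|^2,\qquad\lambda_s=\min(\sqrt\varepsilon\,s,\theta),\qquad F(s,x)=\lambda_sS(x)+(1-\lambda_s)G(s,x).
$$

The function $F$ is smooth in $x$, and continuous and piecewise $C^1$ in $s$. By Itô's formula, $e^{F(s,X_s)/\varepsilon}$ has drift $\varepsilon^{-1}e^{F/\varepsilon}\mathcal HF$, where

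$$
\mathcal HF=\partial_sF+\langle B_s,\nabla F\rangle+\frac12|\nabla F|^2+\frac\varepsilon2\Delta F .
$$

*Step* 1: A bound for $\mathcal HF$. By (3.1), the identity $\dot\psi_s=a_s(\psi_s)$, and (2.1) for $a_s$,

$$
\mathcal HG\le\kappa\langle x-\psi_s,a_s(x)-a_s(\psi_s)\rangle+\frac{\kappa^2}2|x-\psi_s|^2+C\sqrt\varepsilon\le-\kappa G+C\sqrt\varepsilon .
$$

By (3.1) and Lemma 3.5, $\mathcal HS\le C(\sqrt\varepsilon+e^{-\kappa s})$. The weight $\lambda$ was chosen so that

$$
0\le\dot\lambda_s\le\sqrt\varepsilon,\qquad\lambda_se^{-\kappa s}\le\sqrt\varepsilon/\kappa. \tag{3.8}
$$

Since $|\cdot|^2$ is convex and $S$ and $G$ are bounded, it follows that

$$
\mathcal HF\le\dot\lambda_s(S-G)+\lambda_s\mathcal HS+(1-\lambda_s)\mathcal HG\le C\sqrt\varepsilon-(1-\theta)\kappa G. \tag{3.9}
$$

*Step* 2: An exponential moment. At a point where $\mathcal HF>0$, (3.9) forces $G\le C\sqrt\varepsilon$, that is, $|x-\psi_s|\le C\varepsilon^{1/4}$. Since $S(x)\le C(|x|+\sqrt\varepsilon)$, (3.8) shows that at such a point

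$$
F\le C\lambda_s(\varepsilon^{1/4}+e^{-\kappa s})+C\sqrt\varepsilon\le C\varepsilon^{1/4}.
$$

Hence, after enlarging $C$, we have $\varepsilon^{-1}e^{F/\varepsilon}\mathcal HF\le\exp(C\varepsilon^{-3/4})$ on all of $[0,\infty)\times\overline D$. Moreover, $F(0,x_0)=0$, and for finite $t$ the stochastic integral in Itô's formula has a bounded integrand up to time $\tau\wedge t$. Therefore

$$
\mathbb E\big[e^{F(\tau,X_\tau)/\varepsilon}\mathbf 1_{\{\tau\le t\}}\big]\le\mathbb E\,e^{F(\tau\wedge t,X_{\tau\wedge t})/\varepsilon}\le1+\exp(C\varepsilon^{-3/4})\,\mathbb E[\tau\wedge t]. \tag{3.10}
$$

By monotone convergence, the inequality between the outer terms extends to $t=\infty$.

*Step* 3: Boundary values. Let $z\in\partial D$. Then $G(s,z)\ge\kappa\varrho^2/2$. Since $|z|\ge\varrho$, (3.3) gives $Q(z)\ge\kappa\varrho^2$. Thus

$$
F(s,z)\ge\kappa\varrho^2/2-C\sqrt\varepsilon\qquad\text{for all }s\ge0,
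$$

and (3.10) with $t=\varepsilon^{-1/2}$ yields (3.6). For $s\ge\varepsilon^{-1/2}$ we have $\lambda_s=\theta$, so that $F(s,z)\ge\theta Q(z)-C\sqrt\varepsilon$. Now (3.10) yields (3.7). $\square$

Both theorems follow by making three choices of $N$ and $t$ in (3.7). Each time we let $\varepsilon\to0$ first and then $\theta\to1$.

*Proof of Theorem 3.2.* Take $N=\partial D$ and $t=\infty$. By (3.6), the left side of (3.7) tends to $1$, so $\liminf\varepsilon\log(1+\mathbb E\tau)\ge\overline Q$. Since $\overline Q>0$, this and Proposition 3.4 prove (3.5).

Next take $N=\partial D$ and $t=e^{(\overline Q-\eta)/\varepsilon}$. If $\eta<\overline Q$, then $1+\mathbb E[\tau\wedge t]\le2t$, and we obtain

$$
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\varepsilon^{-1/2}\le\tau\le e^{(\overline Q-\eta)/\varepsilon}\big)\le-\eta. \tag{3.11}
$$

If $\eta\ge\overline Q$, this event is empty for $\varepsilon<1$. By Markov's inequality and Proposition 3.4,

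$$
\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\tau\ge e^{(\overline Q+\eta)/\varepsilon}\big)\le-\eta. \tag{3.12}
$$

Together with (3.6), these two bounds prove (3.4). $\square$

*Proof of Theorem 3.3.* Take the given set $N$ and $t=\infty$ in (3.7), bound $\mathbb E\tau$ by Proposition 3.4, and add (3.6). $\square$

**Remark 3.7.** The bounds (3.11) and (3.12) hold for every $\eta>0$. So for $\eta<\overline Q$, the left side of (3.4) is at most $-\eta/2$ if and only if $\limsup\varepsilon\log\mathbb P(\tau<\varepsilon^{-1/2})\le-\eta/2$. Early exit is thus the only obstruction.

In two cases it plays no role, and (3.4) holds with right side $-\eta$. The first is $\eta>\overline Q$. Since $B$ is bounded on $\overline D$, an exit within the exponentially short time $e^{(\overline Q-\eta)/\varepsilon}$ has superexponentially small probability, by the Gaussian tail bound. The second is $x_0=x_{\rm stable}$, with any $\eta$. Here $\psi\equiv0$, the terms $e^{-\kappa s}$ are absent, and the proof of Proposition 3.6 works with $\lambda\equiv\theta$ and $F(0,0)\le C\sqrt\varepsilon$. It gives (3.7) without the restriction $\tau\ge\varepsilon^{-1/2}$, which settles all $\eta\le\overline Q$.

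## 4. Large deviations on bounded time intervals.

We have not used the large deviations principle of [7], Theorem 3.4. For completeness we deduce it from Lemma 2.2, by exponential equivalence as in [7].

In this section Assumption 2.1(i) is weakened. We only ask that $V$ be locally Lipschitz with $\langle x-y,V(x)-V(y)\rangle\le L|x-y|^2$ for some $L\ge0$, which covers Assumption 2.1 of [7]. The fields $B_t$ and $a_t$ inherit this inequality. Lemma 2.2 remains true on bounded time intervals: in its proof, replace the weight $e^{\kappa t}$ by $e^{-(pL+1)t}$.

**Proposition 4.1.** *Let $x_0^\varepsilon\to x_0$, $y^\varepsilon\to y$ and $s\ge0$. Let $B$ be the drift of the solution of (1.1) started at $x_0^\varepsilon$, and let*

$$
\xi_t=y^\varepsilon+\int_0^tB_{s+u}(\xi_u)\,du+\sqrt\varepsilon\,W_t .
$$

*Then $\xi$ satisfies a large deviations principle in $C([0,T];\mathbb R^d)$. Its good rate function equals $\frac12\int_0^T|\dot f_t-a_{s+t}(f_t)|^2dt$ if $f\in H^1$ and $f_0=y$, and is infinite otherwise.*

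*Proof.* For a continuous path $w$, let $\Gamma(w)$ be the solution of $f_t=y+\int_0^ta_{s+u}(f_u)\,du+w_t$. Gronwall's lemma gives

$$
|f_t-w_t|\le e^{LT}\Big(|y|+\int_0^T|a_{s+u}(w_u)|\,du\Big).
$$

So $\Gamma$ is well defined and bounded on bounded sets. It is continuous because $a$ is locally Lipschitz. By Schilder's theorem and the contraction principle, $Y=\Gamma(\sqrt\varepsilon W)$ satisfies the stated principle. Likewise,

$$
\sup_{t\le T}|\xi_t-Y_t|\le e^{LT}\Big(|y^\varepsilon-y|+\int_0^T|B_{s+u}(Y_u)-a_{s+u}(Y_u)|\,du\Big).
$$

By Lemma 2.2 and the continuous dependence of $\psi$ on its starting point, the right side tends to zero uniformly on the event $\{\sqrt\varepsilon\sup_{t\le T}|W_t|\le R\}$. The complement has probability at most $2d\,e^{-R^2/(2dT\varepsilon)}$, and $R$ is arbitrary. Thus $\xi$ and $Y$ are exponentially equivalent, and they satisfy the same principle ([5], Theorem 4.2.13). $\square$

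## 5. The linear case: examples.

Each of the following examples satisfies Assumptions 2.1, 3.7 and 4.1 of [7]. They show that the restrictions made explicit in Section 3 belong to the theorem and are not caused by our method.

In the first and third example, $V(x)=-x$ and $\Phi(x)=x$. Then

$$
X_t=e^{-t}x_0+\sqrt\varepsilon\int_0^te^{-2(t-s)}dW_s,\qquad b(x)=-2x,\qquad Q(x)=2|x|^2 .
$$

### 5.1. *The range of $\eta$.*

Let $D=(-1,1)$, so that $\overline Q=2$, and let $0<x_0<1$. At time $t_0=-\log x_0$, the position is Gaussian with mean $x_0^2$ and variance $\varepsilon(1-x_0^4)/4$. Hence

$$
\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(\tau\le t_0)\ge\lim_{\varepsilon\to0}\varepsilon\log\mathbb P(X_{t_0}\ge1)=-2\,\frac{1-x_0^2}{1+x_0^2}.
$$

For $\eta=1$ and $x_0^2>3/5$, the left side of (3.4) is therefore larger than $-\eta/2$.

### 5.2. *The deterministic path.*

In the plane, let

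$$
V(x)=-x+10(-x_2,x_1),\qquad\Phi(x)=10x,\qquad q(x)=x_1^2+4x_2^2,\qquad D=\{q<4\}.
$$

Then $\langle\nabla q,b\rangle=-22q+60x_1x_2\le-7q$, so $D$ is invariant under the flow of $b$. However, the path $\psi$ started at $(3/2,0)\in D$ reaches $(0,\frac32e^{-\pi/20})\notin\overline D$ at time $\pi/20$. Since $X_t\to\psi_t$ in probability, $\mathbb P(\tau\le\pi/20)\to1$. Thus Assumption 3.1(i) cannot be dropped.

### 5.3. *The boundary.*

Let $d=3$ and $x_0=0$. Let $D$ be the open unit ball with the segment $\{(s,0,0):\frac12\le s<1\}$ removed, so that $\overline Q=1/2$. Up to a deterministic factor and time change, the last two coordinates of $X$ form a planar Brownian motion, which almost surely never returns to the origin. So $X$ misses the segment, and $\tau$ is the exit time from the ball. Theorem 3.2 for the ball gives $\varepsilon\log\mathbb E\tau\to2\ne\overline Q$. Thus Assumption 3.1(ii) cannot be dropped either.
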